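\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Decay of Rosensweig ridges in a layer of arbitrary depth:\\
all solutions of the dispersion relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The decay of magnetic liquid ridges after a sudden reduction of the induction is analysed within linear theory for a viscous layer of any depth. It is proved that the dispersion relation passes from real to complex solutions at a single threshold, and that beyond it frequency and damping both rise strictly as the induction is lowered. The threshold obeys a minimum principle and is enclosed within a factor $4/3$ by elementary functions. A further threshold marks the fastest decay. The two thresholds decide whether the ridge amplitude changes its sign never, infinitely often, or finitely often.
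\end{abstract}

\section{Introduction}

The flat surface of a magnetic fluid (MF) in a vertical field loses its stability above a critical induction \cite{cowley}. If the induction is raised in one step to a supercritical value $B_{\rm sup}$, ridges with the fastest growing wave number $q_{\rm m}$ appear first \cite{lange00}. If it is then lowered to a value $B_{\rm sub}$ before peaks have formed, the ridges decay, and the frequency of this decay has been measured \cite{reimann}. Lange \cite{lange03} sorted the solutions of the dispersion relation for this procedure, assuming an infinitely thick layer and a linear law of magnetization. He found three thresholds. Two complex solutions turn real at $B_{\rm c,1}$, one of them changes its sign at $B_{\rm c,0}$, and the other one ceases to exist at $B_{\rm c,2}$.

For a layer of finite thickness the dispersion relation is known as well \cite{abou,lange00}, but it is transcendental and has infinitely many solutions. The most complete survey, made for a nonmagnetic fluid, is the numerical one of Ghahraman and Bene \cite{gb19,gb23}. They observed that only the two lowest branches merge and that thin layers carry no waves. They conjectured that there is at most one oscillating mode, and that it excludes nonoscillating modes with a decay rate below $\nu q^2$. The initial value problem has been solved by Laplace transformation for infinite \cite{prosperetti} and finite depth \cite{cortelezzi,patibandla}. The general operator theory of viscous free-surface modes is presented in \cite{kk}. For the related equations of heat conduction with memory, it is known that a completely monotone kernel permits at most one complex pair per wave number \cite{eremenko}, and the remaining real solutions have been located \cite{ivanov}.

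Such general arguments leave open whether the complex pair can return to the real axis, how its frequency depends on the field, and which solution is seen in the motion of the surface. These questions are answered here for every depth, viscosity and wave number, and the conjectures of \cite{gb19,gb23} are proved along the way. The key is a sector of the complex plane which the pair cannot enter. The dispersion relation is analysed in the next section, and the consequences for the ridges are drawn in Section~3.

\section{Analysis of the dispersion relation}

An incompressible MF with density $\rho$, kinematic viscosity $\nu$, surface tension $\sigma$ and relative permeability $\mu_r$ fills a layer of thickness $h$ on a rigid nonmagnetic plate. The motion of the air is neglected, and the magnetization follows the field instantly. The wave number $q>0$ is fixed; for the ridges it is $q_{\rm m}$. Lengths are scaled with $1/q$ and the time with $1/(\nu q^2)$. The abbreviations
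\[
H=qh,\qquad C=\cosh H,\qquad S=\sinh H,\qquad L=1-\partial_z^2
\]
are used, and $0<H<\infty$ unless stated otherwise. The amplitudes $W(z,t)$ of the vertical velocity and $\zeta(t)$ of the surface elevation obey the linearised equations
\begin{equation}\label{eq:lin}
\begin{gathered}
(\partial_t+L)LW=0,\qquad W=W'=0\quad\text{at } z=0,\\
W''+W=0,\quad \partial_tW'+3W'-W'''+K\zeta=0,\quad \partial_t\zeta=W\quad\text{at } z=H .
\end{gathered}
\end{equation}
Gravity, surface tension and the induction $B$ enter through one real number \cite{lange00},
\begin{equation}\label{eq:K}
K=\frac{1}{\rho\nu^2q^4}\left[\rho gq+\sigma q^3-\frac{(\mu_r-1)^2B^2q^2\Lambda}{\mu_0\mu_r}\right],\qquad
\Lambda=\frac{C+\mu_rS}{2\mu_rC+(1+\mu_r^2)S}\,.
\end{equation}
A nonlinear magnetization curve alters only the last term in the bracket \cite{knieling}. The theorems below are stated in terms of $K$ and therefore cover that case too.

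Let $W_s$ solve $(s+L)LW_s=0$ with $W_s(0)=W_s'(0)=0$, $W_s''(H)+W_s(H)=0$ and $W_s(H)=1$. It is a combination of $\cosh rz-\cosh z$ and $\sinh rz-r\sinh z$, where $r=\sqrt{1+s}$. The normal mode $\zeta=e^{st}$, $W=sW_se^{st}$ solves Eq.~(\ref{eq:lin}) if
\begin{equation}\label{eq:disp}
F(s)+K=0,\qquad F(s)=sZ(s),\qquad Z(s)=(s+3)W_s'(H)-W_s'''(H).
\end{equation}
Evaluation gives the known expression \cite{abou,lange00,gb23}
\begin{equation}\label{eq:F}
F(s)=\frac{r(r^4+2r^2+5)\,C\cosh rH-(r^4+6r^2+1)\,S\sinh rH-4r(r^2+1)}{rS\cosh rH-C\sinh rH}\,,
\end{equation}
which is meromorphic in $s$. Common zeros of numerator and denominator are cancelled. Flows which leave the surface flat are not counted.

The solutions behave as follows. The indices of the thresholds are chosen to match \cite{lange03}.

\begin{theorem}\label{th:roots}
The poles of $F$ form an infinite sequence $-p_1>-p_2>\dots$ with $p_1\ge k:=1+\pi^2/H^2$. There are numbers $0<K_1<K_3$, depending only on $H$, with these properties.
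\begin{enumerate}
\item[(i)] For every real $K$, each interval $(-p_{j+1},-p_j)$ contains exactly one solution $-y_j$ of Eq.~(\ref{eq:disp}). It is simple, $F'(-y_j)<0$, and $y_j$ decreases strictly with $K$.
\item[(ii)] There are exactly two further solutions, called the principal ones. For $K<K_1$ they are distinct, real and larger than $-p_1$. They have opposite signs for $K<0$ and are both negative for $0<K<K_1$. They coincide at $K=K_1$, and for all $K>K_1$ they form a complex pair $-\gamma\pm i\Omega$ with $\gamma,\Omega>0$.
\item[(iii)] For $K>K_1$ both $\gamma$ and $\Omega$ increase strictly with $K$.
\item[(iv)] One has $\gamma<y_1$ for $K_1<K<K_3$ and $\gamma>y_1$ for $K>K_3$. The decay rate $\Gamma=-\max\Re s$ of the least damped solution increases strictly for $0\le K\le K_3$ and decreases strictly for $K\ge K_3$.
\end{enumerate}
\end{theorem}

To understand this behaviour, $F$ is first expanded into partial fractions. Two estimates for the coefficients then give the forbidden sector.

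\paragraph{Partial fractions.}
Let $\mathcal V$ be the space of functions on $(0,H)$ with square integrable second derivative and $V(0)=V'(0)=0$. Let $\mathcal V_0$ be the subspace with $V(H)=0$. Dissipation and kinetic energy define the bilinear forms
\[
a(U,V)=\int_0^H\!\big[4U'V'+(U''+U)(V''+V)\big]dz,\qquad b(U,V)=\int_0^H\!(U'V'+UV)\,dz .
\]
Integration by parts yields, for $V\in\mathcal V$,
\begin{gather}
a(W_s,V)+s\,b(W_s,V)=Z(s)V(H),\label{eq:weak}\\
a(V,V)=\|LV\|^2+4V(H)V'(H),\label{eq:aL}
\end{gather}
where $\|\cdot\|$ is the $L^2$ norm. For a real function vanishing at $z=0$ and $z=H$, the sine series gives
\begin{equation}\label{eq:poinc}
b(V,V)=\int_0^H V\,LV\,dz\le \|LV\|^2/k .
\end{equation}
The problem $a(\phi,V)=p\,b(\phi,V)$ on $\mathcal V_0$ has eigenvalues $p_j\to\infty$, and $p_j\ge k$ by Eqs.~(\ref{eq:aL}) and (\ref{eq:poinc}). Its eigenfunctions $\phi_j$ form a $b$-orthonormal basis for the functions of finite $b$-norm which vanish at both ends.

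With $E=CS-H$, the profile for $s=0$ is
\[
W_0=\big[HCz\sinh z-(C+HS)(z\cosh z-\sinh z)\big]/E .
\]
It has $W_0'(H)=H^2/E>0$ and
\begin{equation}\label{eq:dM}
d:=a(W_0,W_0)=\frac{2(C^2+H^2)}{E},\qquad M:=b(W_0,W_0)=\frac{3C^2+H^2}{2E}-\frac{H^3C^2}{E^2}\,.
\end{equation}
The potential flow $P=\sinh z/S$ satisfies $LP=0$. It is $b$-orthogonal to all $\phi_j$, and $b(P,P)=m:=\coth H$. Put $U=W_0-P$ and $\beta_j=b(W_0,\phi_j)=b(U,\phi_j)$. Since $U$ vanishes at both ends, the weights $w_j=\beta_j^2$ add up to
\[
\sum_jw_j=b(U,U)=M-m .
\]
By Eq.~(\ref{eq:weak}), $a(W_0,\phi_j)=0$ and
\begin{equation}\label{eq:Ws}
W_s=W_0-\sum_j\frac{s\beta_j}{s+p_j}\,\phi_j .
\end{equation}
The choice $V=W_0$ in Eq.~(\ref{eq:weak}) gives $Z=d+Ms-s^2\sum_jw_j/(s+p_j)$, that is
\begin{equation}\label{eq:pf}
F(s)=d\,s+ms^2+\sum_j\frac{w_jp_j\,s^2}{s+p_j}\,.
\end{equation}
Moreover
\begin{equation}\label{eq:div}
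\sum_jw_jp_j=\infty ,
\end{equation}
for otherwise the expansion of $U$ would converge in $\mathcal V_0$, whereas $U'(0)=-1/S\ne0$. From now on, terms with $w_j=0$ are dropped and terms with equal $p_j$ are combined. Infinitely many remain, and they give the poles in Theorem~\ref{th:roots}.

\begin{lemma}\label{le:est}
For every $H$ one has $d<2mk$ and $\sum_jw_j<2m$.
\end{lemma}

\begin{proof}
From Eq.~(\ref{eq:dM}), $d/(2m)=1+H(1+H\tanh H)/E$. The Taylor series of $E$ gives
\[
\pi^2E\ge\pi^2\Big(\frac23H^3+\frac2{15}H^5\Big)>H^3(1+H^2)\ge H^3(1+H\tanh H),
\]
which is the first claim. Next, $LU=LW_0$, and $\|LW_0\|^2\le d$ by Eq.~(\ref{eq:aL}) because $W_0'(H)>0$. Hence Eq.~(\ref{eq:poinc}) gives $\sum_jw_j=b(U,U)\le d/k<2m$.
\end{proof}

\paragraph{A forbidden sector.}
Write $s=-\gamma+i\Omega$ and $D_j=|s+p_j|^2$. Equation~(\ref{eq:pf}) gives $\Im F=\Omega\,G$ with
\begin{equation}\label{eq:G}
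G(s)=d-2m\gamma+\sum_jw_jp_j\Big(1-\frac{p_j^2}{D_j}\Big).
\end{equation}
On the real axis $G=F'$. Thus $G$ vanishes at every nonreal solution and at every multiple real solution of Eq.~(\ref{eq:disp}).

\begin{lemma}\label{le:sector}
If $\gamma\ge k$, $\Omega^2\le\gamma^2/2$ and $s$ is not a pole, then $G(s)<0$.
\end{lemma}

\begin{proof}
With $u=\Omega^2/\gamma^2\le1/2$, the sum in Eq.~(\ref{eq:G}) equals $\gamma\sum_jw_jf(p_j/\gamma)$, where
\[
f(\tau)=\tau\left[1-\frac{\tau^2}{(1-\tau)^2+u}\right]=\frac{\tau(1+u-2\tau)}{(1-\tau)^2+u}\,.
\]
For $0<\tau\le1/2$ one has $f\le\tau\le1-\tau$. For $\tau\ge3/4$ one has $f\le0$. In between,
\[
\big[(1-\tau)^2+u\big](1-\tau-f)=(1-\tau)^3+(2\tau-1)(\tau-u)>0 .
\]
Therefore $f(\tau)\le\max(1-\tau,0)$, and so $f(p_j/\gamma)\le1-k/\gamma$ for all $j$. Lemma~\ref{le:est} now gives $G<2mk-2m\gamma+2m(\gamma-k)=0$.
\end{proof}

\paragraph{Real solutions.}
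For real $s<-p_1$, Lemma~\ref{le:sector} shows that $F'<0$. Hence $F$ falls strictly from $+\infty$ to $-\infty$ on each interval $(-p_{j+1},-p_j)$, which proves (i). On $(-p_1,\infty)$,
\[
F''=2m+2\sum_j\frac{w_jp_j^3}{(s+p_j)^3}>0 ,
\]
and $F\to+\infty$ at both ends. Since $F(0)=0$ and $F'(0)=d>0$, there is a single minimum, at a point $-y_*<0$. It defines the threshold
\[
K_1=-F(-y_*)>0 .
\]
This gives the real solutions listed in (ii) and shows that there are no others. The inequality $(1-y/p)^{-2}>1+2y/p$ implies $F'(-y)<d-2My$ for $0<y<p_1$. Consequently
\begin{equation}\label{eq:ystar}
y_*<d/(2M)<k .
\end{equation}

\paragraph{Complex solutions.}
Let $s$ be a solution with $\Omega>0$. Then $G=0$. This requires $\gamma>0$, since $G\ge d$ for $\gamma\le0$. The imaginary part of $Z+K/s=0$ reads
\begin{equation}\label{eq:mod}
\frac{K}{|s|^2}=m+\sum_j\frac{w_jp_j^2}{D_j}\,,\qquad\text{so that}\qquad K\ge m|s|^2>0 .
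\end{equation}
Differentiating Eq.~(\ref{eq:pf}) and using $G=0$, one finds
\begin{equation}\label{eq:Fprime}
\Re F'=2\Omega^2\sum_j\frac{w_jp_j^3}{D_j^2}\,,\qquad
\Im F'=2\Omega\bigg[m+\sum_j\frac{w_jp_j^3(p_j-\gamma)}{D_j^2}\bigg].
\end{equation}
The real part is positive. So is the imaginary part if $\gamma\le k$. If $\gamma>k$, Lemma~\ref{le:sector} forces $D_j\ge\Omega^2>\gamma^2/2$. Together with $p^3(\gamma-p)\le27\gamma^4/256$ and Lemma~\ref{le:est}, this shows that the bracket is at least $m-2m\cdot27/64>0$. Hence the solution is simple, and $ds/dK=-1/F'$ gives
\begin{equation}\label{eq:mono}
\frac{d\gamma}{dK}=\frac{\Re F'}{|F'|^2}>0,\qquad \frac{d\Omega}{dK}=\frac{\Im F'}{|F'|^2}>0 .
\end{equation}

By the implicit function theorem, $s$ lies on a branch of nonreal solutions. The branch continues to all larger $K$, because $\Omega$ grows and Eq.~(\ref{eq:mod}) bounds $|s|$. Towards smaller $K$ it ends at some $K'\ge0$. There $\gamma$ and $\Omega$ have limits by monotonicity, and the limit of $\Omega$ is zero, since otherwise the branch could be continued. The limit $\gamma'$ of $\gamma$ is smaller than $k$, for otherwise Lemma~\ref{le:sector} would give $\Omega>k/\sqrt2$ along the whole branch. Thus $-\gamma'$ is not a pole, and $F'(-\gamma')=G(-\gamma')=0$. It follows that $\gamma'=y_*$ and $K'=K_1$.

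Since $F''(-y_*)>0$, exactly one solution with $\Omega>0$ lies near $-y_*$ when $K$ slightly exceeds $K_1$. Branches of simple solutions cannot merge or split. So there is exactly one such solution for each $K>K_1$ and none for $K\le K_1$. This completes (ii) and (iii).

It remains to show that $\gamma\to\infty$ for $K\to\infty$. If $\gamma$ stayed bounded, then $\Omega\to\infty$, because $F(s)=-K$ is unbounded. The factor of $w_j$ in Eq.~(\ref{eq:G}) is $p_j(|s|^2-2\gamma p_j)/D_j$, which then tends to $p_j$. Once $|s|\ge2\gamma$, this factor is nonnegative for $p_j\le2\gamma$. For $p_j>2\gamma$ it is at least $-8\gamma$, since $D_j\ge p_j^2/4$. Fatou's lemma and Eq.~(\ref{eq:div}) would give $G\to\infty$, in contradiction to $G=0$.

The difference $\gamma-y_1$ therefore increases strictly from a negative value at $K_1$ to infinity. Its only zero defines $K_3$. For $0\le K\le K_1$ the larger principal solution moves monotonically from $0$ to $-y_*$. Beyond $K_1$ one has $\Gamma=\min(\gamma,y_1)$. This proves (iv). \hfill$\square$

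\medskip
Lemma~\ref{le:est} cannot be dispensed with. The function $4s+s^2+s^2/[3(s+1)]$ has the form (\ref{eq:pf}), but it has three critical points, $s=-2/3$, $-3/2$ and $-2$. Its complex pair appears at $K=16/9$, disappears at $K=21/4$ and reappears at $K=16/3$.

\paragraph{The value of the threshold.}
Although $K_1$ is defined by a transcendental equation, it obeys a minimum principle of the kind introduced by Duffin for overdamped networks \cite{duffin}.

\begin{theorem}\label{th:K1}
With the minimum taken over real $V\in\mathcal V$ with $V(H)=1$,
\begin{equation}\label{eq:min}
K_1=\min_V\frac{a(V,V)^2}{4\,b(V,V)}\,.
\end{equation}
The threshold $K_1$ does not increase with $H$, and with $d$ and $M$ from Eq.~(\ref{eq:dM})
\begin{equation}\label{eq:bounds}
\frac{3d^2}{16M}\le K_1\le\frac{d^2}{4M}\,.
\end{equation}
\end{theorem}

\begin{proof}
By Eq.~(\ref{eq:ystar}), $a-y_*b$ is positive definite on $\mathcal V_0$. Hence $Z(-y_*)$ is the minimum of $a(V,V)-y_*b(V,V)$ over the admissible $V$, attained at $V_*=W_{-y_*}$. For every admissible $V$,
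\[
K_1=y_*Z(-y_*)\le y_*a(V,V)-y_*^2b(V,V)\le\frac{a(V,V)^2}{4b(V,V)}\,.
\]
Equation~(\ref{eq:Ws}) gives $b(V_*,V_*)=Z'(-y_*)$, so $F'(-y_*)=0$ means $a(V_*,V_*)=2y_*b(V_*,V_*)$. Both inequalities are then equalities for $V_*$, which proves Eq.~(\ref{eq:min}).

An admissible function stays admissible in a deeper layer if it is continued by zero at the bottom. This gives the monotonicity. The choice $V=W_0$ gives the upper bound.

For the lower bound put $\lambda=M/m>1$ and $y=d/(3M)$. Lemma~\ref{le:est} implies $y/p_j<2/(3\lambda)$, and Eq.~(\ref{eq:pf}) yields
\[
K_1\ge-F(-y)\ge d\,y-y^2\left[m+\frac{M-m}{1-2/(3\lambda)}\right]
=\frac{2d^2}{9M}\left[1-\frac{\lambda-1}{\lambda(3\lambda-2)}\right].
\]
The fraction in the last bracket is at most $5/32$, because $15\lambda^2-42\lambda+32>0$ for all $\lambda$.
\end{proof}

\section{Results and discussion}

For the linear law of magnetization $K$ decreases strictly with $B$. With $K_0=0$, Eq.~(\ref{eq:K}) turns the thresholds into
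\begin{equation}\label{eq:B}
B_{{\rm c},i}^2=\frac{\mu_0\mu_r\,\big[\rho gq+\sigma q^3-\rho\nu^2q^4K_i\big]}{(\mu_r-1)^2q^2\Lambda}\,,\qquad i=0,1,3 .
\end{equation}
They are ordered as $B_{\rm c,3}<B_{\rm c,1}<B_{\rm c,0}$. If the right hand side is negative, the corresponding threshold cannot be reached.

\paragraph{Motion of the ridges.}
For $t<0$ let the ridges be the normal mode $\zeta=e^{s_0t}$ with $s_0\ge0$, which belongs to $K_{\rm sup}=-F(s_0)\le0$. At $t=0$ the induction drops, and $K$ jumps to a positive value. The case $s_0=0$ describes a deformed surface released from rest.

\begin{theorem}\label{th:time}
For $t\ge0$,
\begin{equation}\label{eq:split}
\zeta(t)=\zeta_{\rm p}(t)-\sum_jc_je^{-y_jt},\qquad c_j>0,\qquad \sum_jc_j<\infty,
\end{equation}
where $\zeta_{\rm p}$ is the contribution of the two principal solutions. The amplitude stays positive for all times if and only if $K\le K_1$, and then $\zeta(t)\ge e^{-\Gamma t}$. For $K_1<K<K_3$ it changes its sign infinitely often. For $K>K_3$ it changes its sign a finite, odd number of times, and $\zeta(t)\sim-c_1e^{-y_1t}$ for $t\to\infty$.
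\end{theorem}

\begin{proof}
Subtract the continued mode from the solution. The difference has zero initial data and obeys Eq.~(\ref{eq:lin}) with $-(K-K_{\rm sup})e^{s_0t}$ on the right hand side of the normal stress condition. The Laplace transform of $\zeta$ is therefore
\begin{equation}\label{eq:lap}
\hat\zeta(s)=\frac1{s-s_0}\left[1-\frac{K-K_{\rm sup}}{F(s)+K}\right].
\end{equation}
It is regular at $s_0$ and at the poles of $F$. At a simple solution $s_n$ of Eq.~(\ref{eq:disp}) its residue is
\begin{equation}\label{eq:res}
A_n=\frac{K-K_{\rm sup}}{(s_0-s_n)F'(s_n)}\ne0 .
\end{equation}
For real $s_n$ this has the sign of $F'(s_n)$. By Theorem~\ref{th:roots}(i), the residues $-c_j$ at the points $-y_j$ are all negative.

On the circles $|s+1|=(N\pi/H)^2$, $N=1,2,\dots$, the ratio $|\cosh rH|/e^{H|\Re r|}$ is bounded away from zero. Equation~(\ref{eq:F}) gives $F=ms^2[1+O(1/N)]$ there, so that $s\hat\zeta\to1$ uniformly. By Cauchy's theorem, $\hat\zeta$ is the sum of its principal parts and the residues add up to one. As all but two have the same sign, their sum converges absolutely. Termwise inversion gives Eq.~(\ref{eq:split}).

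For $0<K<K_1$ the smaller principal solution also has $F'<0$. Every term of $e^{\Gamma t}\zeta(t)$ except the constant one is then a negative multiple of a decaying exponential. So $e^{\Gamma t}\zeta(t)$ increases from its initial value one. For $K=K_1$ one has $\zeta_{\rm p}=(A+A't)e^{-y_*t}$ with
\[
A'=\frac{2(K-K_{\rm sup})}{(s_0+y_*)F''(-y_*)}>0 ,
\]
and the same conclusion follows.

For $K>K_1$, $\zeta_{\rm p}$ is a nonzero multiple of $e^{-\gamma t}\cos(\Omega t+\varphi)$, and $\zeta<0$ wherever $\zeta_{\rm p}\le0$. If $K<K_3$, this oscillation dominates for large $t$. If $K>K_3$, the term $-c_1e^{-y_1t}$ dominates. In that case $\zeta$ has finitely many zeros, because it is analytic for $t>0$, continuous at $t=0$, and $\zeta(0)=1$.
\end{proof}

The regions are collected in Table~\ref{tab}. Below $B_{\rm c,3}$ the ridges finally creep towards the flat surface with crests and troughs interchanged.

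\begin{table}[ht]
\centering
\begin{tabular}{lll}
\hline
induction & principal solutions & amplitude\\
\hline
$B_{\rm sub}>B_{\rm c,0}$ & 2R$_{+-}$ & a growing mode exists\\
$B_{\rm c,1}<B_{\rm sub}<B_{\rm c,0}$ & 2R$_{--}$ & no change of sign\\
$B_{\rm c,3}<B_{\rm sub}<B_{\rm c,1}$ & 2C$_{--}$, least damped & infinitely many changes\\
$B_{\rm sub}<B_{\rm c,3}$ & 2C$_{--}$, outlasted by $-y_1$ & finitely many changes\\
\hline
\end{tabular}
\caption{The regions for a layer of finite depth. As in \cite{lange03}, R and C denote real and complex solutions, and the subscripts give the signs of their real parts.}
\label{tab}
\end{table}

In contrast to a damped oscillator, the asymptotic decay is fastest at $B_{\rm c,3}$ and not at critical damping. Equation~(\ref{eq:ystar}) and $y_1>k$ give $\Gamma(K_3)/\Gamma(K_1)>2Mk/d$. This bound tends to $3/2$ for thick layers and to $4\pi^2/5\approx7.9$ for thin ones.

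\paragraph{Thin layers.}
For $H\to0$ one has $d\sim3/H^3$ and $M\sim6/(5H)$. The upper bound in Eq.~(\ref{eq:bounds}) becomes $1.875/H^5$, within one percent of the value $1.863/H^5$ implied by Eq.~(65) of \cite{gb23}. For $H\to\infty$ the ratio $d^2/M$ tends to $8/3$. Hence $K_1\ge c\,(1+H^{-5})$ for all $H$, with an absolute constant $c>0$. On the other hand, Eq.~(\ref{eq:K}) gives
\[
K\le\frac{gh^3}{\nu^2H^3}+\frac{\sigma h}{\rho\nu^2H}\,.
\]
Very long and very short ridges therefore never oscillate. If $gh^3+\sigma h/\rho\le c\,\nu^2$, no ridge oscillates at any wave number or induction. This confirms the numerical findings of \cite{gb19,gb23}. Their two conjectures are contained in Theorem~\ref{th:roots}: there is at most one complex pair, and when it is present all real solutions lie below $-p_1<-1$.

\paragraph{Infinite depth.}
For $H=\infty$ the poles are replaced by a cut along $s\le-1$, and $F=(s+2)^2-4\sqrt{1+s}$, which is the relation analysed in \cite{lange03}. The smaller real solution reaches the branch point at $K=-F(-1)=-1$. This is the threshold $B_{\rm c,2}$. By Theorem~\ref{th:roots} no solution ends at any finite depth, so the region with a single real solution is peculiar to $H=\infty$.

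With $\sqrt{1+s}=\alpha+i\beta$ and $\alpha,\beta>0$, the condition $\Im F=0$ reads $\beta^2=\alpha^2+1-1/\alpha$. The complex pair is thus given by
\[
\gamma=2-\frac1\alpha\,,\qquad \Omega^2=4(\alpha^4+\alpha^2-\alpha),\qquad K=4\alpha^4+4\alpha^2-\frac1{\alpha^2}\,.
\]
All three increase with $\alpha$. They start at the root of $\alpha^3+\alpha=1$, which gives the classical value $K_1\approx0.581$ \cite{chandra}. The role of $-y_1$ is taken by the branch point, and $\gamma=1$ holds at $\alpha=1$. Therefore $K_3=7$. In the dimensionless units of \cite{lange03} the new threshold is
\begin{equation}\label{eq:B3}
\bar B_{\rm c,3}=\sqrt{\frac12\left(\frac1{\bar q_{\rm m}}+\bar q_{\rm m}-7\bar\nu^2\bar q_{\rm m}^2\right)}\;.
\end{equation}

Wrapping the inversion contour for Eq.~(\ref{eq:lap}) around the cut replaces the sum in Eq.~(\ref{eq:split}) by the positive integral
\[
\frac{4(K-K_{\rm sup})}{\pi}\int_1^\infty\frac{\sqrt{y-1}\;e^{-yt}\,dy}{(s_0+y)\big\{[(y-2)^2+K]^2+16(y-1)\big\}}
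\sim\frac{2(K-K_{\rm sup})\,t^{-3/2}e^{-t}}{\sqrt\pi\,(1+s_0)(1+K)^2}
\]
for $t\to\infty$. A tail of this type is contained in Prosperetti's solution \cite{prosperetti}. The sign arguments of Theorem~\ref{th:time} apply unchanged. The amplitude stays positive for $0<K\le K_1$, changes its sign infinitely often for $K_1<K\le7$, and ends negative for $K>7$. For large $K$ and fixed $s_0$ the tail is of relative size $1/K$, so it does not conflict with the oscillations observed in a weakly viscous MF \cite{reimann}.

\medskip
To conclude, all solutions of the dispersion relation have been classified for a viscous magnetic layer of arbitrary depth. The transition to complex solutions occurs once, at a threshold given by the minimum principle~(\ref{eq:min}), and it is exactly the onset of overshoot in the motion of the ridges. Below it, frequency and damping of the pair are monotonic in the induction. The oscillation is the slowest part of the decay only down to $B_{\rm c,3}$, where the decay rate is largest. This last threshold is explicit for infinite depth, while for finite depth it is characterised as the unique solution of $\gamma=y_1$.

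\end{document}
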